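\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{remark}[equation]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Mc}{\mathcal M_{\mathrm{curv}}}
\newcommand{\Ms}{\mathcal M_{\mathrm{sec}}}
\newcommand{\Mb}{\overline{\mathcal M}_{\mathrm{sec}}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hyperspaces with infinitely many components]
{Gromov--Hausdorff hyperspaces\\ with infinitely many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of all nonnegatively curved Alexandrov metrics on a closed
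manifold, taken up to isometry and given the Gromov--Hausdorff topology, can have
infinitely many connected components. This happens in every dimension $\ge 8$.
For $RP^5$ we prove the same for the closure of the set of smooth metrics, by showing
that the rho invariant of the Dirac operator cannot jump at a singular noncollapsed limit.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec: intro}

Let $N$ be a closed connected smooth $n$-manifold. In the terminology of~\cite{Bel2},
a {\em GH hyperspace of\,} $N$ is a space whose points are isometry classes of metrics
on $N$, and whose metric is the Gromov--Hausdorff distance. We are concerned with three
of them:
\[
\Ms(N)\subset\Mb(N)\subset\Mc(N).
\]
Here $\Mc(N)$ consists of all Alexandrov spaces of nonnegative curvature homeomorphic
to $N$, the subspace $\Ms(N)$ comes from $C^\infty$ Riemannian metrics, and $\Mb(N)$ is
its closure. By Perelman's stability theorem $\Mb(N)$ contains every $n$-dimensional
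limit of a sequence in $\Ms(N)$.

Convex surface theory identifies $\Mc(S^2)$ with the space of congruence classes of
convex compacta of dimension $\ge 2$ in $\R^3$. Belegradek's study of hyperspaces of
convex bodies~\cite{Bel1, Bel2} shows that the three hyperspaces of $S^2$ are absolute
retracts, and in particular contractible. See~\cite{Nav} for other surfaces.

In higher dimensions most work concerns the $C^\infty$ topology, in which the moduli
space of nonnegatively curved metrics can have infinitely many
components~\cite{KreSto, KPT, DKT, DG, TW}. The components are told apart by eta
invariants, which depend on the smooth structure and the Levi-Civita connection.
These arguments give no information about a path in $\Mb(N)$ or $\Mc(N)$, which may
run through spaces with dense singularities. For singular metrics, Mondino and
Navarro~\cite{MN} used flat tori to produce nontrivial higher homotopy groups of moduli
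spaces of $\mathrm{RCD}$ structures. We do not know of a published example in which
$\Mb(N)$ or $\Mc(N)$ has infinitely many components. Our two main results supply such
examples.

\begin{thm}
\label{thm: intro curv}
For every $n\ge 8$ there is a closed flat manifold $B$ of dimension $n-4$ such that for
$N=(CP^2\#\overline{CP}{}^2)\times B$ the hyperspace $\Mc(N)$ contains infinitely many
disjoint open and closed subsets, each of which meets $\Ms(N)$. Thus all three
hyperspaces of $N$ have infinitely many connected components.
\end{thm}

\begin{thm}
\label{thm: intro rp5}
If $N$ is homotopy equivalent to $RP^5$, then $\Ms(N)$ and $\Mb(N)$ have infinitely
many connected components.
\end{thm}

The proof of Theorem~\ref{thm: intro curv} uses no index theory, and in fact the smooth
metrics involved can be joined through positive scalar curvature, see
Remark~\ref{rmk: psc}. The fundamental group of a space in $\Mc(N)$ acts on the compact
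factor of the universal cover. We give an algebraic condition under which this symmetry
cannot be destroyed, or changed up to homeomorphism, by any deformation of the metric.
Then we place infinitely many inequivalent symmetries on one manifold.

For Theorem~\ref{thm: intro rp5} we need a spectral invariant. Let $M$ be a closed
orientable Riemannian manifold of odd dimension such that $\pi_1(M)=\Z_2$ and the
universal cover $\tilde M$ is spin. Lift the deck involution $\tau$ to spinors and, if
necessary, multiply the lift by $\sqrt{-1}$ to get a unitary involution $\sigma$.
It commutes with the Dirac operator $D$ of $\tilde M$. Let $D^\pm$ be the restriction of
$D$ to the $\pm1$-eigenspace of $\sigma$. The {\em rho invariant\,} of~\cite{APS}, taken
in absolute value, is
\[
\rho(M)=|\eta(D^+)-\eta(D^-)|.
\]
It depends only on the isometry class of $M$.

\begin{thm}
\label{thm: intro rho}
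Let $N$ be an orientable $5$-manifold with $\pi_1(N)=\Z_2$ and spin universal cover.
Then $\rho\colon\Ms(N)\to\R$ extends to a locally constant function on $\Mb(N)$.
\end{thm}

Theorem~\ref{thm: intro rp5} follows because Dessai and Gonz\'alez-\'Alvaro~\cite{DG}
showed that $\rho$ takes infinitely many values on the metrics of Grove and
Ziller~\cite{GZ}.

To prove Theorem~\ref{thm: intro rho} we must compare the Dirac operators of two
manifolds that are close to the same singular space. Away from a small set we map one
manifold to the other so that the metrics differ by a small tensor $k$. The derivative
$\nabla k$ need not be small, but it enters the symmetrized Dirac operator only through
the product $|k|\,|\nabla k|$, and this product can be made small in $L^1$. Spectral
convergence for the Hodge Laplacian in this setting was recently
established in~\cite{Stab}.

The following questions mark the limits of our methods.
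\begin{enumerate}
\item[(a)] Does $\Mc(RP^5)$ have infinitely many components?
Theorem~\ref{thm: intro rho} does not apply to Alexandrov metrics that are not limits
of smooth ones.
\item[(b)] Can $N$ in Theorem~\ref{thm: intro curv} be replaced by a simply connected
manifold? Both of our arguments need a nontrivial fundamental group, and the first
needs an infinite one.
\item[(c)] Is $\Mc(N)$ locally connected when $n\ge 4$?
\end{enumerate}

Conventions and background occupy Sections~\ref{sec: notations}
and~\ref{sec: background}. Section~\ref{sec: rigid} contains the rigidity criterion,
which is applied in Section~\ref{sec: flat} to prove Theorem~\ref{thm: intro curv}.
The comparison maps are built in Section~\ref{sec: smoothings}, and
Section~\ref{sec: dirac} collects estimates for Dirac operators.
Theorems~\ref{thm: intro rp5} and~\ref{thm: intro rho} are proved in
Section~\ref{sec: rho}.

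\section{Notations and conventions}
\label{sec: notations}

All Alexandrov spaces are complete, finite dimensional, and nonnegatively curved.
We write $\vol$ for the Hausdorff measure of top dimension, and $\tilde X$ for the
universal cover of $X$. Geodesics are minimizing. For an isometry $g$ of a compact space
$Y$ we set $\|g\|=\max_{y}d(y,gy)$. This function is subadditive, and invariant under
inversion and conjugation. The $L^p$ norm is denoted by $\|\cdot\|_p$.
The letters $c$, $C$ stand for positive constants that may change from line to line,
and never depend on the index $i$ of a sequence.

\section{Alexandrov geometry background}
\label{sec: background}

General references are~\cite{BBI, BGP}. Suppose that compact $n$-dimensional Alexandrov
spaces $X_i$ converge to an $n$-dimensional space $X$. We use the following facts.

\begin{itemize}
\item (Stability) For large $i$ there are homeomorphisms $X\to X_i$ whose distortion
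tends to zero. This is due to Perelman, see~\cite{Kap}.
\item (Equivariant stability) If a finite group acts effectively and isometrically on
$X_i$ and $X$, and the convergence is equivariant, then $X_i$ and $X$ are equivariantly
homeomorphic for large $i$~\cite[Theorem A]{Har}.
\item (Volume) We have $\vol X_i\to\vol X$~\cite[Theorem 10.8]{BGP}.
\item (Isometries) $\Iso(X)$ is a compact Lie group~\cite{FY}. If $H$ is a finite
subgroup, then $X/H$ is an Alexandrov space of volume $\vol(X)/|H|$.
\item (Splitting) $\tilde X$ is isometric to $Y\times\R^m$ with $Y$ compact. The
decomposition is unique, and $\Iso(\tilde X)=\Iso(Y)\times\Iso(\R^m)$. This follows from
the splitting theorem~\cite[Section 10.5]{BBI} by the argument of Cheeger and Gromoll.
The number $m$ is the degree of growth of $\pi_1(X)$.
\item (Regular points) A point $x$ is {\em regular\,} if $T_xX$ is isometric to $\R^n$,
and {\em singular\,} otherwise. If $X$ is a closed topological manifold, then it has no
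boundary as an Alexandrov space, and the singular set has Hausdorff dimension
$\le n-2$~\cite[10.6, 12.8]{BGP}. Every $x\in X$ is joined to almost every point by a
unique geodesic~\cite{OS}.
\end{itemize}

We always identify $X_i$ with $X$ by the stability homeomorphisms. Thus we have length
metrics $d_i$ on $X$ that converge uniformly to its metric $d$. Their lifts to
$\tilde X$ satisfy
\begin{equation}
\label{form: lifts}
|\tilde d_i-\tilde d|\le o(1)\,(1+\tilde d).
\end{equation}
Indeed, choose $r>0$ so that all $d$-balls of radius $3r$ are evenly covered. Lifting
geodesics shows that $\tilde d_i-\tilde d\to 0$ uniformly on the pairs of points for
which one of the two distances is $\le r$. The general case follows by cutting geodesics
into pieces of length $\le r$.

\section{Symmetry that cannot be destroyed}
\label{sec: rigid}

For $X\in\Mc(N)$ write $\tilde X=Y\times\R^m$ as above. We call $Y$ the
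{\em compact factor}, and the projection $h\colon\pi_1(X)\to\Iso(Y)$ of the deck action
the {\em holonomy\,} of $X$. The first lemma is an Alexandrov version of a continuity
result in~\cite{MN}.

\begin{lem}
\label{lem: factors converge}
Let $X_i\to X$ in $\Mc(N)$, with compact factors $Y_i$, $Y$ and holonomies $h_i$, $h$.
Then $\dim Y_i=\dim Y$. After passing to a subsequence, $Y_i\to Y$ in such a way that
$h_i(\gamma)\to h(\gamma)$ for every $\gamma\in\pi_1(X)$. In particular,
$\|h_i(\gamma)\|\to\|h(\gamma)\|$.
\end{lem}
\begin{proof}
The number $m$ is determined by $\pi_1(N)$, which gives the first claim.
By (\ref{form: lifts}) the spaces $\tilde X_i=Y_i\times\R^m$ converge to $\tilde X$ in
the pointed sense, and each deck transformation converges to itself. A subsequence of
$Y_i$ has a pointed limit $Y'$, and then $\tilde X=Y'\times\R^m$. If $Y'$ were
noncompact, it would contain a ray, so $\tilde X$ would contain a flat half-space of
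dimension $m+1$. This is impossible because $\tilde X$ is quasi-isometric to $\R^m$.
Hence $Y'=Y$ by uniqueness of the splitting, and it remains to take the first components
of the deck transformations.
\end{proof}

In the next two lemmas $Y_i\to Y$ are compact Alexandrov spaces of the same dimension.
The absence of small subgroups is known, see e.g.~\cite{Har}.

\begin{lem}
\label{lem: no small}
If $g_i\in\Iso(Y_i)$ and $\sup_{j\in\Z}\|g_i^{\,j}\|\to 0$, then $g_i=1$ for large $i$.
\end{lem}
\begin{proof}
Otherwise, along a subsequence the closure of $\langle g_i\rangle$ is a nontrivial
compact Lie group, so it contains a nontrivial finite subgroup $H_i$. Both $Y_i$ and
$Y_i/H_i$ converge to $Y$, while $\vol(Y_i/H_i)\le\frac12\vol Y_i$. This contradicts
the continuity of volume.
\end{proof}

Let us call a group {\em reversible\,} if it has a finite generating set in which every
element $s$ has a power $s^l$, $l\ge 1$, that is conjugate in the group to $s^{-l}$.

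\begin{lem}
\label{lem: reversible}
Let $\Lambda$ be reversible, and let $h_i\colon\Lambda\to\Iso(Y_i)$ be homomorphisms
such that $\|h_i(\gamma)\|\to 0$ for each $\gamma\in\Lambda$. Then $h_i$ is trivial for
large $i$.
\end{lem}
\begin{proof}
Let $s$ be one of the generators, with $ts^lt^{-1}=s^{-l}$. For every $j\in\Z$ we have
$s^{2lj}=(s^{lj}\,t\,s^{-lj})\,t^{-1}$, so that $\|h_i(s^{2lj})\|\le 2\|h_i(t)\|$.
Therefore every power of $h_i(s)$ has norm at most $2\|h_i(t)\|+2l\|h_i(s)\|$.
By Lemma~\ref{lem: no small} we get $h_i(s)=1$ for large $i$.
\end{proof}

\begin{thm}
\label{thm: clopen}
For a positive integer $q$ let $\mathcal U_q$ be the set of all $X\in\Mc(N)$ whose
holonomy has reversible kernel and image of order $q$. Then $\mathcal U_q$ is open and
closed in $\Mc(N)$. The equivariant homeomorphism type of the compact factor, with the
action of the image of the holonomy, is locally constant on $\mathcal U_q$.
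\end{thm}
\begin{proof}
It is enough to examine sequences $X_i\to X$ that satisfy the conclusion of
Lemma~\ref{lem: factors converge}.

Suppose $X\in\mathcal U_q$ and set $\Lambda=\ker h$. By Lemma~\ref{lem: reversible}
we have $\Lambda\subset\ker h_i$ for large $i$. If $\gamma$ represents one of the $q-1$
nontrivial cosets of $\Lambda$, then $\|h_i(\gamma)\|\to\|h(\gamma)\|>0$. Hence
$\ker h_i=\Lambda$ and $X_i\in\mathcal U_q$ for large $i$. By equivariant stability
for the group $\pi_1(X)/\Lambda$, the spaces $Y_i$ and $Y$ are eventually equivariantly
homeomorphic. This proves openness and local constancy.

Suppose now that $X_i\in\mathcal U_q$ for all $i$. A finitely generated group has
finitely many subgroups of index $q$, so we may assume that $\Lambda=\ker h_i$ does not
depend on $i$. Clearly $\Lambda\subset\ker h$. If $\gamma\in\ker h$, then every power
of $h_i(\gamma)$ has norm at most $q\|h_i(\gamma)\|$, which tends to $0$, so
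$\gamma\in\Lambda$ by Lemma~\ref{lem: no small}. Thus $X\in\mathcal U_q$.
\end{proof}

\section{Hyperspaces of products with a flat manifold}
\label{sec: flat}

Fix $m\ge 4$ and write points of $\R^m$ as $(x,y,z,u)$ with $u\in\R^{m-3}$.
Let $\Gamma$ be generated by the unit translations $t_1,\dots,t_{m-3}$ in the
coordinates of $u$, and by
\begin{align*}
a(x,y,z,u)&=(x+\tfrac12,\,-y+\tfrac12,\,-z,\,-u),\\
b(x,y,z,u)&=(-x,\,y+\tfrac12,\,-z+\tfrac12,\,u).
\end{align*}
The elements $a$, $b$ generate the Hantzsche--Wendt group
\[
\Gamma_0=\langle a,b\mid ab^2a^{-1}=b^{-2},\ ba^2b^{-1}=a^{-2}\rangle,
\]
which acts freely and cocompactly on $\R^3$. Let $\xi\colon\Gamma_0\to\Z_2$ be given by
$\xi(a)=1$, $\xi(b)=0$. Then $\Gamma=\Z^{m-3}\rtimes\Gamma_0$, where $\gamma\in\Gamma_0$
acts by $(-1)^{\xi(\gamma)}$, and $B=\R^m/\Gamma$ is a closed flat manifold.
Let $w\colon\Gamma\to\Z_2$ take $t_1$ to $1$ and the other generators to $0$.

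\begin{lem}
\label{lem: flat}
The kernel of $w$ is reversible. The flat principal $SU(2)$-bundle $P\to B$ with
monodromy $(-1)^w$ is trivial as a principal bundle.
\end{lem}
\begin{proof}
The kernel is generated by $a$, $b$, $t_1^2$, $t_2,\dots,t_{m-3}$. Conjugation by $b$
inverts $a^2$, and conjugation by $a$ inverts $b^2$ and each $t_j$. This is the first
claim.

The bundle $P$ is pulled back from the case $m=4$, so assume $m=4$. Then $P$ is
classified by $c_2\in H^4(B;\Z)$. Since $a$ reverses orientation, this group is $\Z_2$
and injects into $H^4(B;\Z_2)$. View $w$ and $\xi$ as classes in $H^1(B;\Z_2)$.
The real vector bundle associated with $P$ is the sum of four line bundles with first
Stiefel--Whitney class $w$, so $c_2$ reduces to $w^4$.

The map $u\to[\cos\pi u:\sin\pi u]$ identifies $B$ with the projectivization of
$\R\oplus L$, where $L$ is the line bundle over $\R^3/\Gamma_0$ given by $\xi$.
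The tautological line bundle has class $w$, because it is nontrivial on the fiber and
trivial on the section $u=0$. Therefore $w^2=\xi w$. The presentation of $\Gamma_0$
shows that $\xi$ lifts to $\Z_4$, hence $\xi^2=Sq^1\xi=0$. Thus $w^4=\xi^2w^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: intro curv}]
For an odd integer $k>0$ let $Y_k$ be the quotient of the product of round spheres
$S^3\times S^2$ by the circle action $z(p,v)=(pz^{-1},z^kv)$. Here $S^3=SU(2)$, and the
circle acts on $S^2$ by rotations. By O'Neill's formula $Y_k$ is nonnegatively curved.
As $k$ is odd, $Y_k$ is the nontrivial $S^2$-bundle over $S^2$, which is diffeomorphic
to $CP^2\#\overline{CP}{}^2$.

Left multiplication gives an isometric $SU(2)$-action on $Y_k$. The element $-1$ acts by
an involution $\iota_k$ that rotates each fiber by the angle $\pi$. Its fixed set
consists of two sections with self-intersection numbers $k$ and $-k$. A homeomorphism
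preserves the intersection form up to sign, so the involutions $\iota_k$ are pairwise
not topologically conjugate.

Set $m=n-4$ and $X_k=(Y_k\times\R^m)/\Gamma$, where $\gamma$ acts on $Y_k$ by
$\iota_k^{w(\gamma)}$. This is a nonnegatively curved Riemannian manifold. It is also
the $Y_k$-bundle associated with $P$, and hence is diffeomorphic to $N$ by
Lemma~\ref{lem: flat}. The same lemma shows that $X_k\in\mathcal U_2$.
By Theorem~\ref{thm: clopen} the spaces in $\mathcal U_2$ whose compact factor is
equivariantly homeomorphic to $(Y_k,\iota_k)$ form an open and closed subset of
$\Mc(N)$. These subsets are disjoint, and the $k$th one contains $X_k$.
\end{proof}

\begin{rmk}
\label{rmk: psc}
All $X_k$ lie in one path component of the $C^\infty$ moduli space of metrics of
positive scalar curvature. Indeed, $X_k\to B$ is a Riemannian submersion whose fibers
are totally geodesic and have positive scalar curvature. By~\cite[9.70]{Bes} we keep
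the scalar curvature positive if we shrink the fibers and then deform the connection on
$P$ to the trivial one. This leads to the product $Y_k\times B$. In the same way we can
shrink the fibers of $Y_k\to S^2$, make them round, and change the $SO(3)$-connection
at will. The resulting $SO(3)$-bundle is the same for all odd $k$.
\end{rmk}

\section{Comparing two smoothings}
\label{sec: smoothings}

In this section $(M_i,g_i)$ and $(M_i',g_i')$ are closed nonnegatively curved Riemannian
$n$-manifolds that converge to the same $n$-dimensional space $X$. As agreed, they are
all identified with $X$ as topological manifolds, though their smooth structures may
differ. Whatever is said about $M_i$ applies to $M_i'$, and is then marked by a prime.

Following Otsu and Shioya~\cite{OS} we work with averaged distance functions.
Let $\F$ be the set of functions
\[
f(x)=\int_{E} d(x,a)^2\,d\vol(a),
\]
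where $E$ is a ball in $X$. If $x$ is regular, then $d_xf$ is linear, by the first
variation formula and the uniqueness of geodesics from $x$ to almost all $a$.
Taking $E$ to be a small ball about an interior point of a geodesic from $x$, we see
that the gradients at $x$ of the functions in $\F$ point in a dense set of directions.

Replacing $d$ by $d_i$ in the integrand yields functions on $M_i$ that are uniformly
Lipschitz and uniformly semiconcave. Smoothing them as in~\cite{GW}, we get smooth
functions $f_i$ on $M_i$ that converge uniformly to $f$ and satisfy
\begin{equation}
\label{form: hessian}
|df_i|\le C,\qquad \Hess f_i\le Cg_i,\qquad \int_{M_i}|\Hess f_i|\le C.
\end{equation}
The last bound follows from the second because $\int\Delta f_i=0$. For tuples and linear
combinations of functions in $\F$, the subscript $i$ is applied termwise.

\begin{lem}
\label{lem: differentials}
Let $x_i\to x$ with $x$ regular. After passing to a subsequence, there are linear
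isometries $T_{x_i}M_i\to T_xX$ under which $d_{x_i}f_i\to d_xf$ for all $f\in\F$.
\end{lem}
\begin{proof}
Choose countably many points $b$ that are joined to $x$ by unique geodesics, so that
the directions $v(b)$ of these geodesics are dense in the unit sphere of $T_xX$.
Any geodesics from $x_i$ to $b$ in $M_i$ converge to the geodesic from $x$ to $b$.
Let $v_i(b)$ be their directions. Identify $T_{x_i}M_i$ isometrically with $\R^n$, and
pass to a subsequence such that each $v_i(b)$ converges.

Angles are lower semicontinuous, so $v(b)\to\lim v_i(b)$ is a noncontracting map from a
dense subset of $S^{n-1}$ to $S^{n-1}$. Such a map preserves distances, as one sees by
using almost antipodal points and the bound $2\pi$ on perimeters of spherical triangles.
Thus we may assume $v_i(b)\to v(b)$.

By (\ref{form: hessian}) we have
$f_i(\exp tv_i(b))\le f_i(x_i)+t\,df_i(v_i(b))+Ct^2$. Letting $i\to\infty$ and then
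$t\to0$, we find that every limit point $p$ of $d_{x_i}f_i$ satisfies
$p(v(b))\ge d_xf(v(b))$ for all $b$. Since $p$ and $d_xf$ are linear, they are equal.
\end{proof}

\begin{lem}
\label{lem: charts}
For every regular $x$ there are $u\in\F^n$, an open neighborhood $V$ of $x$, and $L>0$
such that $u_i$ and $u_i'$ are $L$-bi-Lipschitz on $V$ for large $i$.
\end{lem}
\begin{proof}
Choose $u$ with $d_xu$ invertible. If the claim fails for $u_i$, then along a
subsequence there are points $y_i\ne z_i$ converging to $x$ such that
$|u_i(y_i)-u_i(z_i)|=o(l_i)$, where $l_i=d_i(y_i,z_i)$. Apply
Lemma~\ref{lem: differentials} at $y_i$. We may assume that the directions of geodesics
from $y_i$ to $z_i$ converge to a unit vector $v\in T_xX$. Pick $f\in\F$ with
$d_xf(v)<0$. By (\ref{form: hessian}),
\[
f_i(z_i)-f_i(y_i)\le (d_xf(v)+o(1))\,l_i.
\]
On the other hand, $f=\ell\circ u+e$ with $\ell$ linear and $d_xe=0$.
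By Lemma~\ref{lem: differentials} the maximum of $|de_i|$ on the geodesic from $y_i$ to
$z_i$ tends to $0$. Hence $f_i(z_i)-f_i(y_i)=o(l_i)$, a contradiction.
\end{proof}

We refer to $(u,V)$ as a {\em chart}. The maps $u$, $u_i$, $u_i'$ are then bi-Lipschitz
open embeddings of $V$, and $du$ is invertible at all regular points of $V$.
For compact $A\subset V$ and large $i$, the set $u_i'(V)$ contains a fixed neighborhood
of $u(A)$.

\begin{thm}
\label{thm: comparison}
For every $\e>0$ there are a compact set $A\subset X$ and an open set $U\supset A$ with
the following property. For large $i$ there are smooth functions
$\chi_i\colon M_i\to[0,1]$ supported in $A$, and smooth embeddings $F_i$ of
$U\subset M_i$ into $M_i'$, such that $F_i$ converges uniformly to the inclusion, and
the tensor $k_i=F_i^*g_i'-g_i$ satisfies
\[
\int_{M_i}\big(1-\chi_i+|d\chi_i|\big)\le\e
\qquad\text{and}\qquad
\sup_U|k_i|\cdot\Big(1+\int_U|\nabla k_i|\Big)\le\e.
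\]
\end{thm}
\begin{proof}
We remove small balls twice: first to make the atlas finite, which bounds
$\int|\nabla k_i|$, and then to make $|k_i|$ small. Fix $\e'\in(0,1)$. Any compact set
of singular points has a {\em thin cover}, by which we mean a finite cover by open balls
$B(x_j,r_j)$ with $\sum r_j^{n-1}<\e'$.

Given a chart $(u,V)$ and a smooth function $\phi\colon\R^n\to[0,1]$ with compact
support in $u(V)$, let $W$ be the interior of $\{x\in V:\phi(u(x))=1\}$. Such sets $W$
cover the regular points. Take a thin cover of the complement of their union, and let
$A_0$ be what is left of $X$ after removing its balls. The compact set $A_0$ is covered
by finitely many sets $W^1,\dots,W^K$, which come from some
$(u^\alpha,V^\alpha,\phi^\alpha)$.

We glue the maps $(u_i'^{\,\alpha})^{-1}\circ u_i^\alpha$ in the usual way. Set
$\phi_i=\phi^\alpha\circ u_i^\alpha$ on $V^\alpha$ and $\phi_i=0$ elsewhere. Define
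$F_i^\alpha$ inductively by
\begin{equation}
\label{form: gluing}
u_i'^{\,\alpha}\circ F_i^\alpha=
\phi_i\,u_i^\alpha+(1-\phi_i)\,u_i'^{\,\alpha}\circ F_i^{\alpha-1}
\end{equation}
near the support of $\phi_i$, and by $F_i^\alpha=F_i^{\alpha-1}$ elsewhere. Near points
of $W^\alpha$ the last term of (\ref{form: gluing}) is absent, so $F_i^{\alpha-1}$ need
not be defined there. By induction, on each compact subset of
$W^1\cup\dots\cup W^\alpha$ the map $F_i^\alpha$ is defined and smooth for large $i$,
converges uniformly to the inclusion, and has $|dF_i^\alpha|\le C$. Here and until the
last paragraph of the proof, $C$ depends only on the $K$ charts and the functions
$\phi^\alpha$.

We claim that if $x_i$ converges to a regular point $x\in W^1\cup\dots\cup W^\alpha$,
then
\begin{equation}
\label{form: C1}
|d(f_i'\circ F_i^\alpha)-df_i|(x_i)\to0\quad\text{for all } f\in\F.
\end{equation}
Arguing by induction, we may assume $x\in V^\alpha$. For the components of $u^\alpha$
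the claim follows by differentiating (\ref{form: gluing}), because
$u_i'^{\,\alpha}\circ F_i^{\alpha-1}-u_i^\alpha$ tends to zero at $x_i$ together with
its differential. Any other $f$ equals $\ell\circ u^\alpha+e$ with $\ell$ linear and
$d_xe=0$. By Lemma~\ref{lem: differentials} both $|de_i|(x_i)$ and
$|de_i'|(F_i^\alpha x_i)$ tend to $0$, which proves (\ref{form: C1}). Together with
Lemma~\ref{lem: differentials} this gives
$|(F_i^\alpha)^*g_i'-g_i|(x_i)\to0$.

Let $\delta>0$ be small, and let $x\in A_0$ be regular. Pick $\beta=\beta(x)$ with
$x\in W^\beta$, and a chart $u$ at $x$ with bi-Lipschitz constant $L$. By the above,
there is a ball about $x$ with closure in $W^\beta$ on which, for all $\alpha\ge\beta$
and all large $i$,
\[
|(F_i^\alpha)^*g_i'-g_i|\le\delta
\qquad\text{and}\qquad
|d(u_i'\circ F_i^\alpha)-du_i|\le \tfrac1{2L}.
\]
Integrating the second inequality along geodesics shows that $F_i^\alpha$ is injective
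on a smaller concentric ball. Let $U_x$ be the open ball of half that smaller radius.
Set $H_i=\sum_\alpha|\Hess u_i^\alpha|$, and define $H_i'$ likewise. Differentiating
(\ref{form: gluing}) twice gives
\begin{equation}
\label{form: second}
|\nabla dF_i^K|\le C\Big(1+H_i+\sum_{\alpha\ge\beta(x)}H_i'\circ F_i^\alpha\Big)
\quad\text{on } U_x.
\end{equation}

Take a thin cover of $A_0\setminus\bigcup U_x$, and let $A$ be what is left of $A_0$
after removing its balls. Cover $A$ by finitely many $U_x$, let $U$ be their union, and
set $F_i=F_i^K$. Let $U^\alpha$ be the union of those selected $U_x$ for which
$\beta(x)\le\alpha$. The map $F_i^\alpha$ is injective on balls of a fixed radius
centered in $U^\alpha$ and converges to the inclusion, so it embeds $U^\alpha$ for
large $i$. Its Jacobian there is at least $\frac12$, and hence
$\int_{U^\alpha}H_i'\circ F_i^\alpha\le2\int_{M_i'}H_i'$. Now (\ref{form: hessian}) and
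(\ref{form: second}) give $\int_U|\nabla k_i|\le C$, with $C$ independent of $\delta$.
Since $|k_i|\le\delta$ on $U$, the second inequality of the theorem holds when
$\delta(1+C)\le\e$.

Finally, for each ball $B(x_j,r_j)$ in the two thin covers take a smooth function
$M_i\to[0,1]$ that vanishes on the $d_i$-ball of radius $2r_j$ about $x_j$, equals $1$
outside the $d_i$-ball of radius $4r_j$, and is $r_j^{-1}$-Lipschitz. Let $\chi_i$ be
the product of these functions. It is supported in $A$ for large $i$. By Bishop's
inequality $\int(1-\chi_i+|d\chi_i|)\le C(n)\,\e'$, which is $\le\e$ if $\e'$ was
chosen small.
\end{proof}

\section{Estimates for Dirac operators}
\label{sec: dirac}

In Lemmas~\ref{lem: heat} and~\ref{lem: gap}, $D$ is the Dirac operator of a closed,
simply connected, nonnegatively curved spin $n$-manifold. The constants depend only on
$n$, an upper bound on the diameter, and a positive lower bound on the volume.

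\begin{lem}
\label{lem: heat}
Let $0<t\le1$.
\begin{enumerate}
\item[\textup{(1)}] Every spinor satisfies $\|\nabla\psi\|_2\le\|D\psi\|_2$.
If $D\psi=\lambda\psi$, then $\|\psi\|_\infty\le Ce^{\lambda^2}\|\psi\|_2$.
Also $\Tr e^{-tD^2}\le Ct^{-n/2}$.
\item[\textup{(2)}] The kernel of $De^{-tD^2}$ at $(x,y)$ has norm at most
\[
C\,t^{-(n+1)/2}\big(1+d(x,y)/\sqrt t\,\big)^{-n-2}.
\]
\item[\textup{(3)}] The operators $(1+D^2)^{-1}$ and $D(1+D^2)^{-1}$ have norm $\le C$
on $L^\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first inequality is immediate from the Lichnerowicz formula
$D^2=\nabla^*\nabla+\frac14\mathrm{scal}$. By Kato's inequality~\cite{HSU} the kernel of
$e^{-sD^2}$ is dominated by the scalar heat kernel, which is at most $C(1+s^{-n/2})$
for all $s>0$~\cite{LY}. This gives the rest of (1). It also shows that $e^{-sD^2}$ has
norm $\le1$ on $L^\infty$, and norm $\le C(1+s^{-n/4})$ as a map $L^2\to L^\infty$.

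(2) We use the method of~\cite{CGT}. The operator $(1+tD^2)^{-n}$ is a constant multiple
of $\int_0^\infty s^{n-1}e^{-s}e^{-stD^2}ds$, so its norm as a map $L^2\to L^\infty$,
and by duality as a map $L^1\to L^2$, is at most $Ct^{-n/4}$. Hence for any Schwartz
function $f$ the kernel of $f(\sqrt tD)$ is bounded by
$Ct^{-n/2}\sup_s(1+s^2)^{2n}|f(s)|$. Take $f(s)=se^{-s^2}$ and set $R=d(x,y)/\sqrt t$.
If $R\le 1$, we are done. Otherwise, by finite propagation speed of $e^{\sqrt{-1}sD}$,
the kernel at $(x,y)$ does not change if $\hat f$ is multiplied by a cutoff function
that vanishes on $[-R/4,R/4]$ and equals $1$ outside $[-R/2,R/2]$. Each Schwartz
seminorm of the modified function decays faster than any power of $R$.

(3) By (2) and Bishop's inequality the norm of $De^{-tD^2}$ on $L^\infty$ is at most
$Ct^{-1/2}$. By the semigroup property the norm of $De^{-sD^2}$ is at most $C$ for
$s\ge1$. Now use $(1+D^2)^{-1}=\int_0^\infty e^{-s}e^{-sD^2}ds$.
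\end{proof}

The next lemma is the place where dimension $5$ matters. It depends on the following
recent result, see~\cite[Corollary 1.3]{Poin} and also~\cite[Corollary 6.5]{Hodge}:
{\em the first positive eigenvalue of the Hodge Laplacian on $1$-forms of a closed
Riemannian manifold has a positive lower bound in terms of the dimension, an upper bound
on the diameter, and lower bounds on the volume and the sectional curvature.}

\begin{lem}
\label{lem: gap}
If $n=5$, then every eigenvalue $\lambda$ of $D$ satisfies $|\lambda|\ge c$.
\end{lem}
\begin{proof}
Let $D\psi=\lambda\psi$ with $\|\psi\|_2=1$ and $|\lambda|\le1$. Consider the real
$1$-form $\theta(v)=\sqrt{-1}\,\langle v\cdot\psi,\psi\rangle$. We have
$|\theta|=|\psi|^2$. Indeed, this holds when $\psi$ is an eigenvector of Clifford
multiplication by a unit vector, and $Spin(5)=Sp(2)$ acts transitively on unit spinors.
Hence $\|\theta\|_2\ge c$, while Lemma~\ref{lem: heat}(1) gives
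$\|\nabla\theta\|_2\le C\|\psi\|_\infty\|\nabla\psi\|_2\le C|\lambda|$.
There are no nonzero harmonic $1$-forms, so the quoted result yields
\[
\|\theta\|_2\le C(\|d\theta\|_2+\|d^*\theta\|_2)\le C\|\nabla\theta\|_2
\le C|\lambda|.\qedhere
\]
\end{proof}

Now let $g$ and $g'=g+k$ be any two metrics on a spin $n$-manifold, with
$|k|\le\frac12$. Let $b$ be the positive $g$-symmetric endomorphism such that
$g'(bv,bv)=g(v,v)$. It takes $g$-orthonormal frames to $g'$-orthonormal ones, and as
in~\cite{BouGau} we use it to identify the two spinor bundles isometrically. The spin
connections then satisfy $|\nabla'-\nabla|\le C|\nabla k|$. For spinors $\psi$,
$\varphi$ consider the density
\[
Q_g(\psi,\varphi)=\tfrac12\big(\langle D\psi,\varphi\rangle+
\langle\psi,D\varphi\rangle\big)\,d\vol_g.
\]

\begin{lem}
\label{lem: forms}
There is $C=C(n)$ such that
\[
|Q_{g'}(\psi,\varphi)-Q_g(\psi,\varphi)|\le
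C|k|\,\big(|\nabla\psi||\varphi|+|\psi||\nabla'\varphi|
+|\nabla k||\psi||\varphi|\big)\,d\vol_g.
\]
\end{lem}
\begin{proof}
In a local orthonormal frame $e_j$ with coframe $e^j$, spinors are vector valued
functions, and
\[
D=\sum_j c_j\,\partial_{e_j}+\tfrac14\sum_{j,l,m}g(\nabla_{e_j}e_l,e_m)\,c_jc_lc_m,
\]
where $c_j$ are constant skew-Hermitian Clifford matrices. The nonzero terms of the
second sum that have a repeated index are skew-Hermitian, so they cancel in $Q_g$.
The other terms add up to a universal multiple of Clifford multiplication by the
$3$-form $\omega=\sum e^j\wedge de^j$. The same holds for $g'$ and the frame $be_j$,
with the same matrices $c_j$.

At a given point arrange that $\nabla e_j=0$. At that point $de^j=0$, $\omega=0$, and
$\partial_{e_j}=\nabla_{e_j}$. The coframe dual to $be_j$ is $\sum_l a_{jl}e^l$, where
$a=b^{-1}$ is symmetric, so
\[
\omega'=\sum_{j,l,m}a_{jm}\,e^m\wedge da_{jl}\wedge e^l.
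\]
If the factor $a_{jm}$ is replaced by $\delta_{jm}$, the sum vanishes by symmetry of
$a$. Therefore $|\omega'|\le C|k||\nabla k|$. The two frames, and the two volume
densities, differ by $O(|k|)$. This gives the claim with $\nabla\varphi$ in place of
$\nabla'\varphi$, and their difference is at most $C|\nabla k||\varphi|$.
\end{proof}

\section{The rho invariant near a singular space}
\label{sec: rho}

Let $N$ be as in Theorem~\ref{thm: intro rho}, and let $M_i$, $M_i'$ be sequences in
$\Ms(N)$ that converge to $X\in\Mb(N)$. Their universal covers have bounded diameter
and volume bounded below, so Lemmas~\ref{lem: heat} and~\ref{lem: gap} hold for the
Dirac operators $D_i$, $D_i'$ of the covers with uniform constants.

Spin structures make sense for topological $5$-manifolds and pull back under open
embeddings. On smooth manifolds they agree with the usual ones, because
$\mathrm{Top}(5)/O(5)$ is $2$-connected~\cite[Essay V]{KirSie}. We fix an orientation of
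$X$, the spin structure of $\tilde X$, and a lift of the deck involution $\tau$ to it.
We use these choices for all $\tilde M_i$ and $\tilde M_i'$. Let $\nu_i^\pm$ be the
measure on $\R$ that counts the eigenvalues of $D_i^\pm$.
By Lemma~\ref{lem: heat}(1), after passing to a subsequence these measures converge
vaguely to locally finite counting measures $\nu^\pm$. Similarly
$\nu_i'^{\,\pm}\to\nu'^{\,\pm}$.

\begin{lem}
\label{lem: spectra}
$\nu^+=\nu'^{\,+}$ and $\nu^-=\nu'^{\,-}$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm: comparison} with some $\e<\frac12$. The maps $F_i$ are
topological embeddings $U\to X$ that converge to the inclusion. By the theorem of
Edwards and Kirby~\cite[Theorem 5.1]{EK}, after shrinking the neighborhood $U$ of $A$,
they are isotopic to the inclusion through embeddings for large $i$. Lift the isotopy
to the preimage $\tilde U$ of $U$, starting from the inclusion. It ends at a smooth
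$\tau$-equivariant embedding $\tilde F_i$ of $\tilde U\subset\tilde M_i$ into
$\tilde M_i'$. Following the isotopy we get an isomorphism of spin structures that
covers $\tilde F_i$, and by continuity it commutes with the lift of $\tau$.

Using this isomorphism and the identification of Section~\ref{sec: dirac}, we transfer
spinors from $\tilde U$ to $\tilde M_i'$. Lift $\chi_i$ to $\tilde M_i$. For a spinor
$\psi$ on $\tilde M_i$ let $T\psi$ be the transfer of $\chi_i\psi$, extended by zero.
The map $T$ commutes with $\sigma$.

Fix $R>0$. Below $C$ may depend on $R$ but not on $\e$. Let $\psi$, $\psi^*$ be
eigenspinors of $D_i$ of unit $L^2$ norm with eigenvalues in $[-R,R]$, and let
$D_i\psi=\lambda\psi$. They are bounded by Lemma~\ref{lem: heat}(1), so
Theorem~\ref{thm: comparison} gives
\begin{equation}
\label{form: almost isometry}
|\langle T\psi,T\psi^*\rangle_{L^2}-\langle\psi,\psi^*\rangle_{L^2}|\le C\e.
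\end{equation}
Let $\varphi$ be any smooth spinor on $\tilde M_i'$. Write $g$, $g'$ for the two metrics
on $\tilde U$. Dirac operators are symmetric and $\chi_i\psi$ has compact support,
hence
\begin{align*}
\int Q_{g'}(\chi_i\psi,\varphi)&=\langle T\psi,D_i'\varphi\rangle_{L^2},\\
\int Q_g(\chi_i\psi,\varphi)&=
\int\langle\lambda\chi_i\psi+\nabla\chi_i\cdot\psi,\varphi\rangle\,d\vol_g.
\end{align*}
We compare the two lines by Lemma~\ref{lem: forms}, and use both inequalities of
Theorem~\ref{thm: comparison} and the bounds on $\|\psi\|_\infty$, $\|\nabla\psi\|_2$.
The result is
\begin{equation}
\label{form: weak}
|\langle T\psi,(D_i'-\lambda)\varphi\rangle_{L^2}|\le
C\e\,\big(\|\varphi\|_\infty+\|\nabla'\varphi\|_2\big).
\end{equation}
Now take $\varphi=(D_i'-\lambda)(1+D_i'^{\,2})^{-1}T\psi$. Since $T\psi$ is bounded,
Lemma~\ref{lem: heat}(3) gives $\|\varphi\|_\infty\le C$. Also
$\|\nabla'\varphi\|_2\le\|D_i'\varphi\|_2\le C$. Thus (\ref{form: weak}) becomes
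\[
\|(D_i'-\lambda)(1+D_i'^{\,2})^{-1/2}\,T\psi\|_2^2\le C\e.
\]
It follows that for $0<r<1$ the component of $T\psi$ in the eigenspaces of $D_i'$ with
eigenvalues outside $[\lambda-r,\lambda+r]$ has $L^2$ norm at most $C\sqrt\e/r$.

Suppose that $\nu^+$ has mass $p$ at a point $\mu\in(-R,R)$. Then $D_i^+$ has $p$
orthonormal eigenspinors whose eigenvalues tend to $\mu$. Fix $r$, and take $\e$ small.
By (\ref{form: almost isometry}) and the previous paragraph, for large $i$ their images
under $T$ have linearly independent projections to the spectral subspace of
$D_i'^{\,+}$ for $[\mu-2r,\mu+2r]$. Hence this interval has $\nu'^{\,+}$-measure at
least $p$. As $r$ and $R$ are arbitrary, $\nu^+\le\nu'^{\,+}$. The same argument applies
to the other sign, and with the two sequences interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: intro rho}]
Set $\Theta_i(t)=\Tr(\sigma D_ie^{-tD_i^2})$. It is computed by integrating the kernel
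of $D_ie^{-tD_i^2}$, composed with $\sigma$, over the pairs $(\tau x,x)$.
By (\ref{form: lifts}) we have $\tilde d_i(\tau x,x)\ge c$, so
Lemma~\ref{lem: heat}(2) gives $|\Theta_i(t)|\le C\sqrt t$ for $t\le1$.
Lemmas~\ref{lem: heat}(1) and~\ref{lem: gap} give $|\Theta_i(t)|\le Ce^{-ct}$ for
$t\ge1$. Therefore the Mellin transform formula for the difference of the two eta
functions can be evaluated at zero:
\[
\eta(D_i^+)-\eta(D_i^-)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\Theta_i(t)\,dt.
\]
For each $t>0$ the numbers $\Theta_i(t)$ converge to
$\int se^{-ts^2}\,d(\nu^+-\nu^-)(s)$, because the trace bound in
Lemma~\ref{lem: heat}(1) controls the contribution of large eigenvalues. The same holds
for $M_i'$. By Lemma~\ref{lem: spectra} and dominated convergence,
\begin{equation}
\label{form: rho close}
\rho(M_i)-\rho(M_i')\to0
\end{equation}
along our subsequence.

For any metric on $N$, the operators $D^\pm$ are $\mathrm{spin}^c$ Dirac operators on
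$N$ that differ by twisting with a flat line bundle. Given two metrics, apply the
Atiyah--Patodi--Singer index theorem to both twists on $N\times[0,1]$. The local terms
are equal, so the two values of $\eta(D^+)-\eta(D^-)$ differ by an even integer,
provided neither metric has harmonic spinors on $\tilde N$~\cite{APS}.
By Lemma~\ref{lem: gap} this applies to any two nonnegatively curved metrics. Thus
$\rho$ maps $\Ms(N)$ into $\{|r_0+2j|:j\in\Z\}$ for some $r_0$, and distances between
distinct points of this set are bounded away from zero.

If $\rho$ were nonconstant on the smooth points of every neighborhood of $X$, we could
choose $M_i$, $M_i'$ with $\rho(M_i)\ne\rho(M_i')$, in contradiction with
(\ref{form: rho close}). So each $X\in\Mb(N)$ has an open neighborhood on whose smooth
points $\rho$ takes a single value. Assigning this value to $X$ gives the desired
extension.
\end{proof}

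\begin{proof}[Proof of Theorem~\ref{thm: intro rp5}]
The manifold $N$ satisfies the assumptions of Theorem~\ref{thm: intro rho}.
For odd $k\ge3$ let $N_k$ be the quotient of the link of the singularity
$z_1^2+z_2^2+z_3^2+z_4^k=0$ by the involution that changes the signs of
$z_1$, $z_2$, $z_3$. The following facts can be found in~\cite[Section 2]{DG}.
The manifold $N$ is diffeomorphic to $N_k$ for infinitely many $k$. Each $N_k$ carries a
nonnegatively curved metric constructed in~\cite{GZ}, whose relative eta invariant is
$-k/4$. In our notation this says that $\rho(N_k)=k/4$. Hence the locally constant
function of Theorem~\ref{thm: intro rho} takes infinitely many values on $\Ms(N)$.
\end{proof}

\end{document}
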